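\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\vt}{\mathbin{\bar\otimes}}

\begin{document}

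\title{Super-singular masas in $\mathrm{II}_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A maximal abelian subalgebra of a $\mathrm{II}_1$ factor is super-singular if the only automorphisms preserving it are those implemented by its own unitaries. Popa found such subalgebras in factors with property (T) and in the hyperfinite factor, and asked whether every separable $\mathrm{II}_1$ factor contains one. In this article, we introduce sparse sets of automorphisms and construct a continuum of super-singular masas whenever an increasing sequence of sparse sets exhausts the outer automorphism group. This answers the question for the tensor product of an arbitrary separable $\mathrm{II}_1$ factor with a full one, for factors with a unique or a rigid Cartan subalgebra, and for full factors with locally compact outer automorphism group. The general case remains open.
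\end{abstract}

\maketitle

\section{Introduction}

Maximal abelian $*$-subalgebras, or masas, of $\mathrm{II}_1$ factors have been distinguished by the size of their normalizers since the work of Dixmier \cite{dixmier}. At one extreme are the Cartan subalgebras, whose normalizer generates the factor. At the other are the singular masas, which are normalized by no unitaries but their own. Popa showed that the latter exist in every separable $\mathrm{II}_1$ factor \cite{popa:singular}; see \cite{popa:masas} for refinements and an account of the method.

A singular masa may still be preserved by many outer automorphisms. A masa $A\subseteq M$ is called \emph{super-singular} if every automorphism $\theta$ of $M$ with $\theta(A)=A$ has the form $\Ad a$ for some unitary $a\in A$. In that case, an isomorphism from $M$ onto another factor is determined by the image of $A$, up to the unavoidable ambiguity. Popa proved that super-singular masas exist in factors with property (T) and in the hyperfinite factor, and posed the problem whether they exist in every separable $\mathrm{II}_1$ factor; see \cite{popa:masas} and the references given there. The difficulty is the following. Masas with prescribed properties are built by refining finite partitions, and such a construction can meet only countably many requirements. This is enough to deal with inner automorphisms, because unitaries that are close in $\|\cdot\|_2$ implement automorphisms that are uniformly close on the unit ball. But in this uniform metric, the group of all automorphisms is usually not separable.

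We isolate a property of a set of automorphisms, which we call \emph{sparseness}, that allows us to treat all of its members in one step. Compact sets are sparse, but so is the group of all automorphisms that preserve a given Cartan subalgebra or a given tensor decomposition into $\mathrm{II}_1$ factors. Our main tool packs an arbitrarily long list of non-commuting operators into a single self-adjoint unitary, in such a way that a member of the sparse set can almost fix this unitary only if it almost fixes the list. An abelian algebra generated by such unitaries then controls automorphisms on the whole factor. We obtain the following result, where $\not\prec$ refers to intertwining by bimodules.

\begin{theorem*}
Let $M$ be a separable $\mathrm{II}_1$ factor that satisfies one of the following conditions:
\begin{enumerate}
\item $M=N\vt P$, where $N$ and $P$ are $\mathrm{II}_1$ factors and $N$ is full;
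\item $M$ has a diffuse regular subalgebra $B$ with $M\not\prec B$ whose images under the automorphisms of $M$ fall into countably many unitary conjugacy classes;
\item $M$ is full and $\Out(M)$ is locally compact.
\end{enumerate}
Then $M$ contains continuum many super-singular masas, no two of which are conjugate by an automorphism.
\end{theorem*}

Nothing is assumed about $P$ in (1). Thus, every separable $\mathrm{II}_1$ factor acquires a super-singular masa after tensoring with $L(\mathbb{F}_2)$, and the problem is settled for all full factors that are not prime. Condition (2) holds if $M$ has a unique Cartan subalgebra up to unitary conjugacy, for instance, for every free ergodic probability measure preserving action of a non-elementary hyperbolic group, and also if $M$ has a rigid Cartan subalgebra. Condition (3) includes the known case of property (T).

We do not solve Popa's problem in full. In particular, our criterion leaves the free group factors undecided.

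Here is the plan of the article. Section \ref{sec:prelim} collects background on automorphism groups and on intertwining. In Section \ref{sec:sparse}, we define sparse sets and prove an approximation property for them. In Section \ref{sec:regular}, we obtain sparse sets from regular subalgebras, and in Section \ref{sec:tensor}, we treat tensor products, where amplifications require some additional care. Section \ref{sec:coding} contains the two finite steps of the construction. They are iterated in Section \ref{sec:masas}, which ends with the proof of the theorem above.

\section{Preliminaries} \label{sec:prelim}

The following notation and facts will be used throughout.

\subsection*{Conventions and notation}
We denote by $M$ a $\mathrm{II}_1$ factor with separable predual, by $\tau$ its trace and by $\U(M)$ its unitary group, and write $\langle x,y\rangle=\tau(y^*x)$ and $\|x\|_2=\langle x,x\rangle^{1/2}$. Subalgebras are unital von Neumann subalgebras, and $E_B$ is the trace-preserving conditional expectation onto a subalgebra $B$. For subsets of $M$, boundedness refers to the operator norm and compactness to $\|\cdot\|_2$.

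A \emph{partition} is a finite set of non-zero projections with sum $1$. Given a projection $p\in M$, a \emph{symmetry} of $pMp$ is a self-adjoint element $s$ with $s^2=p$.

If $x,y\in M$ are self-adjoint, then $\tau(xy)\le\tau(|x||y|)$ and hence
\begin{equation}\label{eq:abs}
\big\||x|-|y|\big\|_2\le\|x-y\|_2 .
\end{equation}
If $w\in\U(M)$ and if $x_1,\dots,x_m\in M$ are self-adjoint with $\sum_i x_i^2\le 1$, then
\begin{equation}\label{eq:perturb}
\Big(\sum_i\|wx_iw^*-x_i\|_2^2\Big)^{1/2}\le 2\|w-1\|_2,
\end{equation}
because $wx_iw^*-x_i=(w-1)x_iw^*+x_i(w^*-1)$.

We use Dixmier's averaging theorem in the following form. For every finite set $F\subseteq M$ and every $\varepsilon>0$, there are $z_1,\dots,z_r\in\U(M)$ such that $\|\frac1r\sum_s z_s^*xz_s-\tau(x)\|<\varepsilon$ for all $x\in F$.

\subsection*{Automorphism groups}
With the topology of pointwise $\|\cdot\|_2$-convergence, $\Aut(M)$ is a Polish group. The factor $M$ is \emph{full} if the subgroup $\Inn(M)$ of inner automorphisms is closed, and then $\Out(M)=\Aut(M)/\Inn(M)$ is Polish as well. By \cite{connes:almost} and \cite[Theorem 2.1]{connes:injective}, fullness implies that there are unitaries $u_1,\dots,u_r\in M$ and a constant $C$ such that
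\begin{equation}\label{eq:gap}
\|x-\tau(x)\|_2^2\le C\sum_i\|xu_i-u_ix\|_2^2\qquad(x\in M).
\end{equation}

If $f\colon X\to Y$ is a continuous open surjection of Polish spaces, then every compact subset of $Y$ is the image of a compact subset of $X$ \cite[Chapter IX, \S2]{bourbaki}. This applies to the quotient map $\Aut(M)\to\Out(M)$ if $M$ is full. It also applies to the map $w\mapsto wpw^*$ from $\U(M)$ onto the projections of trace $\tau(p)$, since $\|\cdot\|_2$-close projections of equal trace are conjugate by a unitary that is $\|\cdot\|_2$-close to $1$.

\subsection*{Regular subalgebras and intertwining}
The normalizer of a subalgebra $B\subseteq M$ is the group $\Nor(B)=\{v\in\U(M):vBv^*=B\}$. One calls $B$ \emph{regular} if $\Nor(B)$ generates $M$, and a \emph{Cartan subalgebra} if it is a regular masa.

Let $P,Q\subseteq M$ be subalgebras, and let $\langle M,e_Q\rangle$ be the basic construction with its canonical trace $\Tr$. By Popa's intertwining theorem \cite[\S2]{popa:strong}, the following conditions are equivalent:
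\begin{enumerate}
\item $L^2(\langle M,e_Q\rangle,\Tr)$ contains no non-zero $P$-central vector;
\item there are $u_n\in\U(P)$ with $\|E_Q(xu_ny)\|_2\to0$ for all $x,y\in M$.
\end{enumerate}
We write $P\not\prec Q$ if they hold, and $P\prec Q$ otherwise. For example, $M\not\prec Q$ if $Q$ is abelian or if $M=N\vt Q$ with $N$ diffuse.

\section{Sparse sets of automorphisms} \label{sec:sparse}

Every $\mathrm{II}_1$ factor contains unitaries that tend weakly to zero. We shall need this convergence to be uniform along the orbits of a given set of automorphisms.

\begin{definition}
Let $G\subseteq\Aut(M)$ be a subset. The \emph{$G$-topology} on $M$ is defined by the seminorms
\begin{align*}
|x|_{G,F}=\sup\big\{|\langle x,a\,\alpha(b)\,c\rangle| : a,b,c\in F,\ \alpha\in G\cup G^{-1}\cup\{\id\}\big\},
\end{align*}
where $F\subseteq M$ is finite. We call $G$ \emph{sparse} if $0$ lies in the closure of $\U(M)$ for this topology. We call $\Out(M)$ \emph{$\sigma$-sparse} if there is an increasing sequence of sparse sets $G_n$ such that $\Aut(M)=\bigcup_n\Inn(M)G_n$.
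\end{definition}

\begin{remark}\label{remark:topology}
\begin{enumerate}
\item The $G$-topology is coarser than the $\|\cdot\|_2$-topology. The involution, the maps $x\mapsto axb$ and the functionals $x\mapsto\langle x,a\rangle$, where $a,b\in M$ are fixed, are continuous for it.
\item If $G$ is sparse and $v_1,\dots,v_n\in\U(M)$, then $G\cup\{\id\}$ and $\bigcup_i(\Ad v_i)G$ are sparse. Indeed, the unitaries $v_i$ can be absorbed into the finite set $F$.
\end{enumerate}
\end{remark}

\begin{example}\label{example:compact}
Every compact set $G\subseteq\Aut(M)$ is sparse, because a weakly null sequence of unitaries tends to zero uniformly on compact subsets of $L^2(M)$. Now, suppose that $M$ is full and that $\Out(M)$ is locally compact. Then $\Out(M)$ is an increasing union of a sequence of compact sets, and these lift to compact subsets of $\Aut(M)$. Hence, $\Out(M)$ is $\sigma$-sparse. This covers factors with property (T), for which $\Inn(M)$ is open \cite{connes-jones}.
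\end{example}

For $G=\{\id\}$, the next lemma is the familiar weak density of the symmetries among the self-adjoint contractions.

\begin{lemma}\label{lemma:dense}
Let $G\subseteq\Aut(M)$ be sparse and let $p\in M$ be a projection. Then every self-adjoint contraction $z\in pMp$ lies in the closure of the symmetries of $pMp$ for the $G$-topology.
\end{lemma}
\begin{proof}
Fix a finite set $F\subseteq M$ and $\varepsilon>0$. Let $\Omega$ be the set of self-adjoint contractions $x\in pMp$ with $|x-z|_{G,F}<\varepsilon$, and let $\kappa=\sup_{x\in\Omega}\|x\|_2^2$. Given $x\in\Omega$ and $\eta\in(0,1)$, denote by $e\le p$ the spectral projection of $x$ in $pMp$ for the interval $[\eta-1,1-\eta]$. We claim that
\begin{equation}\label{eq:increment}
\kappa\ge\|x\|_2^2+\tfrac14\eta^2\tau(e)^2 .
\end{equation}

We may assume $e\ne0$. Choose unitaries $w_1,\dots,w_r$ with $\frac1r\sum_iw_i^*ew_i\ge\frac12\tau(e)$. Then $\frac1r\sum_i\|ew_iue\|_2^2\ge\frac12\tau(e)^2$ for every $u\in\U(M)$. Hence, the real or the imaginary part of one of the elements $ew_iue$ is a self-adjoint contraction $t\in eMe$ with $\|t\|_2^2\ge\frac14\tau(e)^2$. If $u$ is sufficiently close to $0$ in the $G$-topology, then $x+\eta t$ and $x-\eta t$ both lie in $\Omega$ by Remark \ref{remark:topology} (1). Now, \eqref{eq:increment} follows from the parallelogram identity.

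Let $s\in pMp$ be the sign of $x$, where the sign of $0$ is taken to be $1$. This is a symmetry, and $\|s-x\|_2^2\le\eta^2+\tau(e)$. By \eqref{eq:increment}, we can make the right hand side arbitrarily small by first choosing $\eta$ small and then $\|x\|_2^2$ close to $\kappa$. In this way, we achieve $|s-z|_{G,F}<2\varepsilon$.
\end{proof}

\section{The relation to regular subalgebras} \label{sec:regular}

An automorphism that preserves a subalgebra also preserves its normalizer. To get sparse sets from this observation, we need unitaries that are almost orthogonal to several normalizers at once.

For a single subalgebra, the following lemma is contained in Popa's theorem on asymptotic orthogonalization \cite{popa:orthogonal}. The refinement argument in the proof also goes back to him \cite{popa:kadison}.

\begin{lemma}\label{lemma:orthogonal}
Let $B_1,\dots,B_n\subseteq M$ be subalgebras with $M\not\prec B_k$ for all $k$, let $Y\subseteq M$ be a finite set of elements of trace zero, and let $\varepsilon>0$. Then there is a unitary $u\in M$ such that $\|E_{B_k}(uyu^*)\|_2<\varepsilon$ for all $k$ and all $y\in Y$.
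\end{lemma}
\begin{proof}
For a partition $\Part$, let $T_k(\Part)=\sum_{q\in\Part}qe_{B_k}q$. Consider the random unitary $u=\sum_{q\in\Part}\zeta_qq$, where the $\zeta_q$ are independent and uniformly distributed on the unit circle. The expected value of $\|E_{B_k}(uyu^*)\|_2^2$ is at most
\begin{align*}
\Big\|\sum_q qyq\Big\|_2^2+\sum_{q,q'}\|E_{B_k}(qyq')\|_2^2
&=\Big\|\sum_q qyq\Big\|_2^2+\Tr\big(T_k(\Part)\,y\,T_k(\Part)\,y^*\big)\\
&\le\Big\|\sum_q qyq\Big\|_2^2+\|y\|^2\,\|T_k(\Part)\|_{2,\Tr}^2 .
\end{align*}
Neither of the last two terms increases when $\Part$ is refined. It suffices to make both of them arbitrarily small for all $k$ and all $y\in Y$.

By \cite{popa:free}, the ultrapower of $M$ contains a Haar unitary that is free from $M$. Its spectral projections $q_1,\dots,q_m$ for $m$ arcs of equal length satisfy $\|\sum_iq_iyq_i\|_2^2=\|y\|_2^2/m$ for $y\in Y$. Lifting them to $M$, we get a partition for which the first term is as small as we wish.

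Next, fix $k$ and any partition $\Part$, and let $T=T_k(\Part)$ and $D=\Part'\cap M$. There is no non-zero $D$-central vector $\xi\in L^2(\langle M,e_{B_k}\rangle)$. Indeed, otherwise $q\xi\ne0$ for some $q\in\Part$, and if we choose finitely many partial isometries $w_j\in M$ with $w_1=q$, $w_j^*w_j\le q$ and $\sum_jw_jw_j^*=1$, then $\sum_jw_j\xi w_j^*$ is non-zero and $M$-central. Therefore, $0$ lies in the closed convex hull of $\{wTw^*:w\in\U(D)\}$, and we find $w\in\U(D)$ with finite spectrum such that $\|wTw^*-T\|_{2,\Tr}>\|T\|_{2,\Tr}$.

Refine $\Part$ by the spectral projections of $w$, and let $T'$ be the operator associated to the new partition. Then $T'$ commutes with $w$, whence $\|T\|_{2,\Tr}<2\|T-T'\|_{2,\Tr}$. Since $T'$ is orthogonal to $T-T'$, we get $\|T'\|_{2,\Tr}^2\le\frac34\|T\|_{2,\Tr}^2$. We repeat this step sufficiently often for each $k$.
\end{proof}

\begin{lemma}\label{lemma:normalizer}
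Let $B_1,\dots,B_n\subseteq M$ be diffuse subalgebras with $M\not\prec B_k$ for all $k$, and let $\varepsilon>0$. Then there is a unitary $u\in M$ such that $|\langle u,v\rangle|<\varepsilon$ for all $v\in\bigcup_k\Nor(B_k)$.
\end{lemma}
\begin{proof}
Choose a Haar unitary $b_k\in B_k$ for each $k$, and fix $m\ge2$. Let $u\in\U(M)$ and $v\in\Nor(B_k)$. The unitaries $c_j=vb_k^{-j}v^*$ lie in $B_k$, and $\langle u,v\rangle=\langle c_jub_k^j,v\rangle$ for all $j$. Since $\langle c_jub_k^j,c_lub_k^l\rangle=\tau(c_l^*c_j\,ub_k^{j-l}u^*)$, we obtain
\begin{align*}
|\langle u,v\rangle|^2\le\Big\|\frac1m\sum_{j=1}^mc_jub_k^j\Big\|_2^2\le\frac1m+\max_{0<|j|<m}\|E_{B_k}(ub_k^ju^*)\|_2 .
\end{align*}
This bound does not depend on $v$. Take $m$ large and apply Lemma \ref{lemma:orthogonal}.
\end{proof}

\begin{definition}
Let $B\subseteq M$ be a regular subalgebra, and let $\Sigma_n(B)$ be the set of all finite sums $\sum_i\lambda_iv_i$ with $v_i\in\Nor(B)$ and $\sum_i|\lambda_i|\le n$. We call a bounded set $S\subseteq M$ \emph{$B$-small} if for every $\varepsilon>0$, there is an $n$ such that each element of $S$ has $\|\cdot\|_2$-distance less than $\varepsilon$ from $\Sigma_n(B)$. We call a set $G\subseteq\Aut(M)$ \emph{$B$-bounded} if $\{\alpha(x):\alpha\in G\cup G^{-1}\}$ is $B$-small for every $x\in M$.
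\end{definition}

\begin{remark}\label{remark:small}
Bounded compact sets are $B$-small because $B$ is regular. Sums of $B$-small sets are $B$-small, and so are products, because $\Sigma_n(B)$ is bounded by $n$ and $\Sigma_n(B)\Sigma_m(B)\subseteq\Sigma_{nm}(B)$. The group $\{\alpha\in\Aut(M):\alpha(B)=B\}$ preserves each $\Sigma_n(B)$ and hence is $B$-bounded.
\end{remark}

\begin{proposition}\label{proposition:regular}
Let $B\subseteq M$ be a diffuse regular subalgebra with $M\not\prec B$. Suppose that there are sequences of automorphisms $\theta_k$ and of $B$-bounded sets $H_k$ such that $\Aut(M)=\bigcup_k\Inn(M)\theta_kH_k$. Then $\Out(M)$ is $\sigma$-sparse.
\end{proposition}
\begin{proof}
We show that $G_n=\bigcup_{k\le n}\theta_kH_k$ is sparse. Let $a,b,c\in M$. By Remark \ref{remark:small}, the set $\{a\,\theta_k\alpha(b)\,c:\alpha\in H_k\}$ is $\theta_k(B)$-small, and the sets $\{a\,\alpha^{-1}\theta_k^{-1}(b)\,c:\alpha\in H_k\}$ and $\{abc\}$ are $B$-small. Thus, for every finite $F\subseteq M$ and every $\varepsilon>0$, there is an $m$ such that all $u\in\U(M)$ satisfy
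\begin{align*}
|u|_{G_n,F}\le\varepsilon+m\sup_v|\langle u,v\rangle|,
\end{align*}
where $v$ runs through the normalizers of $B,\theta_1(B),\dots,\theta_n(B)$. It remains to apply Lemma \ref{lemma:normalizer}.
\end{proof}

\begin{corollary}\label{corollary:regular}
Let $B\subseteq M$ be a diffuse regular subalgebra with $M\not\prec B$. If the subalgebras $\theta(B)$, where $\theta\in\Aut(M)$, fall into countably many unitary conjugacy classes, then $\Out(M)$ is $\sigma$-sparse.
\end{corollary}
\begin{proof}
Choose $\theta_k$ such that the $\theta_k(B)$ represent all classes, and let $H_k=\{\alpha:\alpha(B)=B\}$.
\end{proof}

\begin{example}[Unique Cartan subalgebras]
The corollary applies if $M$ has a Cartan subalgebra that is unique up to unitary conjugacy. By the theorems of Popa and Vaes \cite{popa-vaes:free,popa-vaes:hyperbolic}, this is the case for $M=L^\infty(X)\rtimes\Gamma$ whenever $\Gamma$ is a non-abelian free group or a non-elementary hyperbolic group and the action is free, ergodic and probability measure preserving.
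\end{example}

\begin{example}[Rigid subalgebras]
Let $B\subseteq M$ be diffuse and regular with $M\not\prec B$, and suppose that the inclusion is rigid in the sense of \cite{popa:betti}. A standard rigidity argument shows that the corollary applies. Indeed, there is a neighbourhood $V$ of $\id$ in $\Aut(M)$ such that $\|\theta(b)-b\|_2\le\frac12$ for all $\theta\in V$ and $b\in\U(B)$. Since countably many translates of $V$ cover $\Aut(M)$, it suffices to show that each $\theta\in V$ agrees on $B$ with an inner automorphism.

The element $v$ of minimal $\|\cdot\|_2$-norm in the closed convex hull of $\{\theta(b)b^*:b\in\U(B)\}$ is non-zero and satisfies $\theta(b)v=vb$ for all $b\in B$. Let $\pi(x)=\operatorname{diag}(\theta(x),x)$ and $D=\pi(B)'\cap M_2(M)$, and let $c$ be the centre-valued trace of $e_{11}$ in $D$. The group $\pi(\Nor(B))$ normalizes $D$ and fixes $e_{11}$. Hence, $c$ commutes with $\pi(M)$ as well as with $e_{11}$, and is a diagonal matrix of scalars. Since $c$ also commutes with $e_{12}\otimes v\in D$, we get $c=\frac12$. Therefore, $e_{11}$ and $e_{22}$ are equivalent in $D$, which proves the claim.
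\end{example}

\section{Tensor products with a full factor} \label{sec:tensor}

An automorphism of $N\vt P$ that is close to the identity need not preserve $P$ up to unitary conjugacy, even if $N$ is full, because it may replace the decomposition by an amplified one, $N^{1/t}\vt P^t$. By Popa's spectral gap argument, nothing worse can happen; this local rigidity was studied systematically in \cite{isono-marrakchi}. We now check that the parameter $t$ does no harm.

\begin{proposition}\label{proposition:tensor}
Let $M=N\vt P$, where $N$ and $P$ are $\mathrm{II}_1$ factors and $N$ is full. Then $\Out(M)$ is $\sigma$-sparse.
\end{proposition}
\begin{proof}
The subalgebra $P$ is diffuse and regular, and $M\not\prec P$. Since $\Aut(M)$ is separable, Proposition \ref{proposition:regular} reduces the assertion to finding a neighbourhood $V$ of $\id$ and $P$-bounded sets $H_m$ with $V\subseteq\bigcup_m\Inn(M)H_m$.

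We first define the sets $H_m$. Choose increasing families of projections $q(s)\in N$ and $p(s)\in P$ of trace $s\in[0,1]$. Fix $m$ and let
\begin{align*}
r_t=q\big(\tfrac1{tm}\big)\otimes p\big(\tfrac tm\big)\qquad\big(\tfrac1m\le t\le m\big).
\end{align*}
These projections have trace $m^{-2}$ and form a compact set. Hence, there is a compact set $W\subseteq\U(M)$ such that each $r_t$ equals $wr_1w^*$ for some $w\in W$. Choose matrix units $(e_{ij})_{i,j\le m^2}$ in $M$ with $e_{11}=r_1$. Let $H_m$ consist of all $\alpha\in\Aut(M)$ for which there are $t\in[\frac1m,m]$ and $w\in W$ such that
\begin{enumerate}
\item $\alpha(r_1)=r_t$, and the restriction $r_1Mr_1\to r_tMr_t$ of $\alpha$ is the tensor product of an isomorphism between the corners of $N$ and one between the corners of $P$;
\item $\alpha(e_{ij})=we_{ij}w^*$ for all $i,j$.
\end{enumerate}

We claim that $H_m$ is $P$-bounded. Let $S\subseteq M$ be bounded and compact. Up to a prescribed error in $\|\cdot\|_2$, every $y\in S$ is a finite sum $\sum_ia_i\otimes b_i$, where $\sum_i\|a_i\|\|b_i\|$ is bounded by an integer $n$ independent of $y$. Such sums lie in $\Sigma_{4n}(P)$, and by (1), the maps $y\mapsto\alpha(r_1yr_1)$ and $y\mapsto\alpha^{-1}(r_tyr_t)$ take them to sums of the same kind. Thus, the images of $S$ under all these maps, where $\alpha\in H_m$, form a $P$-small set. The elements $f_{ij}=we_{ij}w^*$ vary in a compact set, and for $x\in M$,
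\begin{align*}
\alpha(x)=\sum_{i,j}f_{i1}\,\alpha(e_{1i}xe_{j1})\,f_{1j},\qquad
\alpha^{-1}(x)=\sum_{i,j}e_{i1}\,\alpha^{-1}(f_{1i}xf_{j1})\,e_{1j}.
\end{align*}
So the claim follows from Remark \ref{remark:small}.

Next, we define $V$. Choose $u_1,\dots,u_r\in\U(N)$ and $C$ as in \eqref{eq:gap} for the factor $N$. Tensoring with $L^2(P)$, we get $\|x-E_P(x)\|_2^2\le C\sum_i\|xu_i-u_ix\|_2^2$ for all $x\in M$. If $\theta\in\Aut(M)$ and $x\in\U(\theta(P))$, then $\|xu_i-u_ix\|_2\le2\|\theta(u_i)-u_i\|_2$. Therefore, there is a symmetric neighbourhood $V$ of $\id$ such that $\|E_P(x)\|_2\ge\frac12$ for all $\theta\in V$ and $x\in\U(\theta(P))$.

Let $\theta\in V$. Then $\theta(P)\prec P$ and, by symmetry of $V$, also $P\prec\theta(P)$. By \cite[Proposition 12]{ozawa-popa}, a subfactor $Q\subseteq M$ with $Q\prec P$ whose relative commutant is a factor can be conjugated by a unitary into $P^t$, for some decomposition $M=N^{1/t}\vt P^t$. Thus, $Q:=u\theta(P)u^*\subseteq P^t$ for some $u\in\U(M)$. Since $Q$ is a tensor factor of $M$, the splitting theorem \cite{ge-kadison} gives $P^t=Q\vt T$, where $T=Q'\cap P^t$ is a factor. If $T$ were diffuse, a weakly null sequence in $\U(T)$ would show $P^t\not\prec Q$ and hence $P\not\prec\theta(P)$. So $T$ is a matrix algebra, and after changing $t$ and $u$, we have
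\begin{align*}
u\theta(P)u^*=P^t\qquad\text{and}\qquad u\theta(N)u^*=N^{1/t}.
\end{align*}
Take $m\ge\max(t,1/t)$. Projections of equal trace in a $\mathrm{II}_1$ factor are unitarily conjugate, so by the definition of the amplified decomposition, we can modify $u$ such that $\alpha=\Ad u\circ\theta$ satisfies (1). Choose $w\in W$ with $wr_1w^*=r_t$. The unitary $u'=\sum_iwe_{i1}w^*\alpha(e_{1i})$ satisfies $u'r_t=r_t$, and $\Ad u'\circ\alpha$ satisfies both (1) and (2). Hence, $\theta\in\Inn(M)H_m$.
\end{proof}

\section{Encoding by symmetries} \label{sec:coding}

Suppose that we have already constructed a partition $\Part$. An abelian algebra containing $\Part$ lies in $\Part'\cap M$, and to refine $\Part$, we split each $p\in\Part$ by means of one symmetry of $pMp$. We first show that this symmetry can stand in for any number of elements of $pMp$. We reach it from $0$ by a sequence of increments, each of which is almost orthogonal to the orbits of the previous ones.

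\begin{proposition}\label{proposition:coding}
Let $G\subseteq\Aut(M)$ be sparse, let $p\in M$ be a non-zero projection, let $b_1,\dots,b_m\in pMp$ be positive elements with $\sum_jb_j^2\le p$, and let $R\ge1$. Then every neighbourhood of $0$ in the $G$-topology contains a symmetry $h$ of $pMp$ such that $\tau(h)=0$ and
\begin{equation}\label{eq:coding}
\Big(\sum_j\|\alpha(b_j)-b_j\|_2^2\Big)^{1/2}\le R\,\|\alpha(h)-h\|_2+\frac{5\|p\|_2}{R}\qquad(\alpha\in G).
\end{equation}
\end{proposition}
\begin{proof}
We shall obtain \eqref{eq:coding} with $4\|p\|_2/R+\delta$ in place of the last term, where $\delta>0$ is arbitrary. This allows two reductions. First, we may assume that each $b_j$ has finite spectrum, because we can approximate it in norm from below by non-negative functions of itself. Second, we may drop the condition $\tau(h)=0$. Indeed, $\tau$ is continuous for the $G$-topology, and every symmetry $h$ of $pMp$ has $\|\cdot\|_2$-distance $(2|\tau(h)|)^{1/2}$ from one of trace zero.

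Let $x_0=0$ and $c_j=\sum_{l>j}b_l^2$. Suppose that $j\le m$ and that a self-adjoint contraction $x_{j-1}\in pMp$ has been constructed. We choose a symmetry $s_j$ of $pMp$ that commutes with $b_j$, and put
\begin{align*}
g_j=(p-|x_{j-1}|)^{1/2},\qquad t_j=R^{-1}g_jb_js_jg_j,\qquad x_j=x_{j-1}+t_j .
\end{align*}
Since $-g_j^2\le t_j\le g_j^2$, the element $x_j$ is a self-adjoint contraction again. Applying Lemma \ref{lemma:dense} with $z=0$ under each spectral projection of $b_j$, we can take $s_j$, and hence $t_j$, as close to $0$ in the $G$-topology as we wish. Replacing $s_j$ by $-s_j$ if necessary, we can also ensure
\begin{equation}\label{eq:sign}
\tau\big((x_{j-1}t_j+t_jx_{j-1})c_j\big)\le0 .
\end{equation}
After $m$ steps, Lemma \ref{lemma:dense} yields a symmetry $h$ of $pMp$ for which $t_{m+1}:=h-x_m$ is as close to $0$ as we wish.

For $i<j$ and $\alpha\in G$, we have
\begin{align*}
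\langle\alpha(t_j)-t_j,\alpha(t_i)-t_i\rangle=2\langle t_j,t_i\rangle-\langle t_j,\alpha(t_i)\rangle-\langle t_j,\alpha^{-1}(t_i)\rangle .
\end{align*}
As $t_j$ is chosen after $t_i$, these numbers can be made arbitrarily small, uniformly in $\alpha\in G$. Thus, we can arrange that $h=t_1+\dots+t_{m+1}$ lies in the given neighbourhood and that
\begin{equation}\label{eq:pythagoras}
\Big(\sum_{j\le m}\|\alpha(t_j)-t_j\|_2^2\Big)^{1/2}\le\|\alpha(h)-h\|_2+\frac\delta R\qquad(\alpha\in G).
\end{equation}

It remains to compare $Rt_j$ with $b_js_j$. The element $p-g_j$ is a function of $x_{j-1}$ with $0\le p-g_j\le|x_{j-1}|$, and so
\begin{align*}
\|Rt_j-b_js_j\|_2^2\le4\|(p-g_j)b_j\|_2^2\le4\tau(x_{j-1}^2b_j^2).
\end{align*}
Summation by parts, \eqref{eq:sign} and the inequality $c_j\le p$ give
\begin{align*}
\sum_{j\le m}\tau(x_{j-1}^2b_j^2)=\sum_{j\le m}\tau\big((x_j^2-x_{j-1}^2)c_j\big)\le\sum_{j\le m}\tau(t_j^2c_j)\le\sum_{j\le m}\frac{\|b_j\|_2^2}{R^2}\le\frac{\|p\|_2^2}{R^2}.
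\end{align*}
Hence, $(\sum_j\|Rt_j-b_js_j\|_2^2)^{1/2}\le2\|p\|_2/R$. Finally, $|b_js_j|=b_j$, so that \eqref{eq:abs} implies
\begin{align*}
\|\alpha(b_j)-b_j\|_2\le\|\alpha(b_js_j)-b_js_j\|_2\le R\|\alpha(t_j)-t_j\|_2+2\|Rt_j-b_js_j\|_2 .
\end{align*}
We take $\ell^2$-norms in $j$ and use \eqref{eq:pythagoras}.
\end{proof}

Only elements of the corners $pMp$ can be encoded in this way. With a suitable choice, they nevertheless control elements that do not commute with the partition. It is essential that the constant in the following estimate does not depend on the size of the partition.

\begin{proposition}\label{proposition:pinning}
Let $\Part$ be a partition into projections of equal trace, let $F\subseteq\U(M)$ be a set with at most $l$ elements that contains $1$, let $Y\subseteq\U(M)$ be finite, and let $\delta>0$. Then for each $p\in\Part$, there is a finite family of positive elements $b_{p,j}\in pMp$ with $\sum_jb_{p,j}^2\le p$ such that the following holds. For every $\theta\in\Aut(M)$ that fixes each $p\in\Part$, there are finitely many $f_m\in\operatorname{span}\Part$ with $\sum_mf_m^*f_m=1$ and
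\begin{equation}\label{eq:pinning}
\Big|\Big\langle\theta(x)-\sum_mf_mxf_m^*,\,y\Big\rangle\Big|\le\delta+4\sqrt l\,\Big(\sum_{p,j}\|\theta(b_{p,j})-b_{p,j}\|_2^2\Big)^{1/2}\quad(x\in F,\ y\in Y).
\end{equation}
\end{proposition}
\begin{proof}
Let $\Part=\{p_1,\dots,p_k\}$, choose matrix units $(e_{ij})$ with $e_{ii}=p_i$, and denote their relative commutant by $N$. Every $x\in M$ has the form $\sum_{i,j}e_{ij}x_{ij}$ with $x_{ij}\in N$. If $x$ is unitary, then $\sum_jx_{ij}x_{ij}^*=1$, and hence $\sum_jx_{ij}^*x_{ij}$ has trace $1$. By Dixmier's theorem, there are $z_1,\dots,z_r\in\U(N)$ such that for all $x\in F$, $y\in Y$ and all indices,
\begin{equation}\label{eq:dixmier}
\frac1r\sum_sz_s^*\Big(\sum_jx_{ij}^*x_{ij}\Big)z_s\le2,\qquad
\Big\|\frac1r\sum_sz_s^*y_{ij}^*x_{ij}z_s-\tau(y_{ij}^*x_{ij})\Big\|\le\frac\delta k .
\end{equation}
For fixed $i$, consider the elements $a=(2lr)^{-1/2}p_ix_{ij}z_s$, where $x\in F$, $j\le k$ and $s\le r$. Let the family $(b_{p_i,\cdot})$ consist of the positive and negative parts of their real and imaginary parts. The squares of the four parts of $a$ add up to $\frac12(aa^*+a^*a)$, so the squares of the whole family add up to at most $\frac34p_i$.

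Now, let $\theta$ fix each $p_i$, and write $\beta=(\sum_{p,j}\|\theta(b_{p,j})-b_{p,j}\|_2^2)^{1/2}$ and
\begin{align*}
\Delta(x,s)=\Big(\sum_{i,j}\|\theta(p_ix_{ij}z_s)-p_ix_{ij}z_s\|_2^2\Big)^{1/2}.
\end{align*}
For each $a$ as above, $\|\theta(a)-a\|_2^2$ is at most twice the sum of the corresponding terms for its four parts. Therefore, $\frac1r\sum_s\Delta(x,s)^2\le4l\beta^2$ and
\begin{equation}\label{eq:delta}
\frac1r\sum_s\Delta(x,s)\le2\sqrt l\,\beta\qquad(x\in F).
\end{equation}

There are $u_i\in\U(N)$ with $\theta(e_{i1})=e_{i1}u_i$, and then $\theta(e_{ij})=e_{ij}u_iu_j^*$. We apply $\theta$ to the identity $xz_s=\sum_{i,j}(p_ix_{ij}z_s)e_{ij}$. Since the spaces $p_iMp_j$ are pairwise orthogonal, we find
\begin{align*}
\Big\|\theta(x)\theta(z_s)-\sum_{i,j}e_{ij}x_{ij}z_su_iu_j^*\Big\|_2=\Delta(x,s).
\end{align*}
In particular, $\|\theta(z_s)-z_s\|_2=\Delta(1,s)$. Thus, the element
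\begin{align*}
T(x)=\frac1r\sum_s\sum_{i,j}e_{ij}x_{ij}z_su_iu_j^*z_s^*
\end{align*}
satisfies $\|\theta(x)-T(x)\|_2\le4\sqrt l\,\beta$ by \eqref{eq:delta}. Moreover,
\begin{align*}
\langle T(x),y\rangle=\frac1k\sum_{i,j}\tau\Big(\frac1r\sum_sz_s^*y_{ij}^*x_{ij}z_s\cdot u_iu_j^*\Big),
\end{align*}
and by \eqref{eq:dixmier}, this differs by at most $\delta$ from
\begin{align*}
\frac1k\sum_{i,j}\tau(y_{ij}^*x_{ij})\,\tau(u_iu_j^*)=\Big\langle\sum_{i,j}\langle u_i,u_j\rangle\,p_ixp_j,\,y\Big\rangle .
\end{align*}
Choose an orthonormal basis $(\eta_m)$ of the span of the $u_i$ in $L^2(N)$, and let $f_m=\sum_i\langle u_i,\eta_m\rangle p_i$. Then $\sum_mf_m^*f_m=1$ and $\sum_mf_mxf_m^*=\sum_{i,j}\langle u_i,u_j\rangle p_ixp_j$, which proves \eqref{eq:pinning}.
\end{proof}

\section{Super-singular masas} \label{sec:masas}

We now iterate the two steps of the preceding section along a binary tree. The general scheme of refining dyadic partitions is that of \cite{popa:singular,popa:masas}. No separate step is needed to make the resulting algebras maximal abelian, since this will follow from their rigidity. The next theorem holds for every separable $\mathrm{II}_1$ factor.

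\begin{theorem}\label{theorem:main}
Let $G_1\subseteq G_2\subseteq\cdots$ be sparse subsets of $\Aut(M)$ that contain $\id$, and let $\mathcal G=\bigcup_n\Inn(M)G_n$. Then there are masas $A_\omega\subseteq M$, indexed by $\omega\in\{0,1\}^{\mathbb N}$, with the following property. If $\theta\in\mathcal G$ and $\theta(A_\omega)\subseteq A_{\omega'}$, then $\omega=\omega'$ and $\theta=\Ad a$ for some $a\in\U(A_\omega)$.
\end{theorem}
\begin{proof}
Choose a projection $q\in M$ of trace $\frac12$ and a unitary $v\in M$ with $vqv^*=1-q$. Let $(v_i)_{i\ge1}$ be $\|\cdot\|_2$-dense in $\U(M)$, with $v_1=1$ and $v_2=v$. By Remark \ref{remark:topology} (2), the sets $K_n=\bigcup_{i\le n}(\Ad v_i)G_n$ are sparse. For every $\theta\in\mathcal G$ and $\varepsilon>0$, we can write
\begin{equation}\label{eq:approx}
\theta=\Ad w\circ\alpha,\quad\text{where }w\in\U(M),\ \|w-1\|_2<\varepsilon\text{ and }\alpha\in K_n\text{ for all large }n .
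\end{equation}
Fix a sequence $(l(n))_{n\ge0}$ of integers $\ge2$ in which each such integer occurs infinitely often.

\smallskip
\emph{The construction.} For every word $\sigma\in\{0,1\}^n$, we construct a partition $\Part_\sigma$ into $2^{n+1}$ projections of equal trace, starting with $\Part_\emptyset=\{q,1-q\}$. At stage $n\ge0$, we do the following for each $\sigma\in\{0,1\}^n$. Let $l=l(n)$. Proposition \ref{proposition:pinning}, applied with
\begin{align*}
\Part=\Part_\sigma,\qquad F=\{v_1,\dots,v_l\},\qquad Y=\{v_1,\dots,v_{n+1}\},\qquad\delta=1/l,
\end{align*}
yields a family $(b_{p,i})_i$ for each $p\in\Part_\sigma$. For each of the two words $\sigma'\in\{\sigma0,\sigma1\}$ and each $p\in\Part_\sigma$, we then choose a symmetry $h_{\sigma',p}$ of $pMp$ with trace zero, and put
\begin{align*}
\Part_{\sigma'}=\big\{\tfrac12(p\pm h_{\sigma',p}):p\in\Part_\sigma\big\}.
\end{align*}

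All these symmetries are chosen one after the other. We denote them by $h_1,h_2,\dots$ in this order, and let $h_0=2q-1$ and $\hat h_j=h_j/\|h_j\|_2$. Note that $j>n$ if $h_j$ is chosen at stage $n$. By Proposition \ref{proposition:coding}, we can choose $h_j=h_{\sigma',p}$ such that
\begin{itemize}
\item[(a)] inequality \eqref{eq:coding} holds for $h_j$, the family $(b_{p,i})_i$, the constant $R=l^2$ and all $\alpha\in K_j$;
\item[(b)] $|\langle\hat h_j,\alpha(\hat h_i)\rangle|\le4^{-j}$ for all $0\le i<j$ and $\alpha\in K_j\cup K_j^{-1}$;
\item[(c)] $|\langle\hat h_jv,v_r\hat h_i\rangle|\le4^{-j}$ and $|\langle\hat h_iv,v_r\hat h_j\rangle|\le4^{-j}$ for all $0\le i<j$ and $r\le j$.
\end{itemize}
Indeed, $\|h_j\|_2=\|p\|_2$ is known in advance, so that (b) and (c) only require $h_j$ to lie in a certain neighbourhood of $0$ in the $K_j$-topology.

Given $\omega\in\{0,1\}^{\mathbb N}$, denote by $\omega|n$ its initial word of length $n$, and by $A_\omega$ the abelian subalgebra generated by the partitions $\Part_{\omega|n}$. Let $I_\omega$ consist of $0$ and the indices of all symmetries $h_{\omega|(n+1),p}$. Then $1$ and the $\hat h_j$ with $j\in I_\omega$ form an orthonormal basis of $L^2(A_\omega)$, namely, the Haar basis.

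From now on, let $\theta\in\mathcal G$ satisfy $\theta(A_\omega)\subseteq A_{\omega'}$.

\smallskip
\emph{Step 1: $\omega=\omega'$, and $\theta$ fixes $A_\omega$ pointwise.} Let $e$ be a projection in one of the partitions $\Part_{\omega|m}$, let $\varepsilon>0$, and write $\theta=\Ad w\circ\alpha$ as in \eqref{eq:approx}. Take $n\ge m$ so large that $\alpha\in K_n$. Let $J$ be the set of indices of the symmetries $h_{\omega|(n+1),p}$ with $p\le e$, and let $a=\sum_{i\in J}h_i$. Then $a\in A_\omega$ is self-adjoint, $a^2=e$ and $\tau(a)=0$. By (b),
\begin{align*}
|\langle\alpha(\hat h_i),\hat h_j\rangle|\le4^{-\max(i,j)}\le2^{-i-j}\qquad(i\in J,\ j\ne i).
\end{align*}
Since $\|a\|_2\le1$, the Cauchy--Schwarz inequality gives
\begin{align*}
\sum_{j\notin J}|\langle\alpha(a),\hat h_j\rangle|^2\le\sum_{j\ge0}\sum_{i>n}4^{-i-j}\le4^{-n}.
\end{align*}
Moreover, $\|\theta(a)-\alpha(a)\|_2\le2\varepsilon$, and $\theta(a)$ is an element of $A_{\omega'}$ with trace zero. Expanding it in the Haar basis of $L^2(A_{\omega'})$, we conclude that its $\|\cdot\|_2$-distance from
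\begin{align*}
L=\operatorname{span}\{h_j:j\in J\cap I_{\omega'}\}
\end{align*}
is at most $2\varepsilon+2^{-n}$. If $\omega\ne\omega'$, then $L=0$ for large $n$ and we get $\|e\|_2\le2\varepsilon$, which is false for small $\varepsilon$. Thus, $\omega=\omega'$. Since $L\subseteq eM$, we also get
\begin{align*}
\|(1-e)\theta(e)\|_2=\|(1-e)\theta(a)\|_2\le2\varepsilon+2^{-n}.
\end{align*}
Therefore, $\theta(e)\le e$, and $\theta(e)=e$ because the traces agree.

\smallskip
\emph{Step 2: for every $l\ge2$, there are finitely many $f_m^{(l)}$ in the span of one of the partitions $\Part_{\omega|n}$ such that $\sum_m|f_m^{(l)}|^2=1$ and}
\begin{equation}\label{eq:step2}
\Big|1-\sum_m\big\langle f_m^{(l)}x,\theta(x)f_m^{(l)}\big\rangle\Big|\le\frac{39}l\qquad(x\in\{v_1,\dots,v_l\}).
\end{equation}
Write $\theta=\Ad w\circ\alpha$ as in \eqref{eq:approx} with $\varepsilon=l^{-4}$. Choose $n$ with $l(n)=l$ so large that $\alpha\in K_n$ and that each of $\theta(v_1),\dots,\theta(v_l)$ has $\|\cdot\|_2$-distance at most $1/l$ from $Y=\{v_1,\dots,v_{n+1}\}$. For $p\in\Part_{\omega|n}$, abbreviate $h_p=h_{\omega|(n+1),p}$. By Step 1, $\theta(h_p)=h_p$, and so \eqref{eq:perturb} implies $(\sum_p\|\alpha(h_p)-h_p\|_2^2)^{1/2}\le2\varepsilon$. We take $\ell^2$-norms over $p$ in (a), and then use \eqref{eq:perturb} again to pass from $\alpha$ to $\theta$. The result is
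\begin{align*}
\Big(\sum_{p,i}\|\theta(b_{p,i})-b_{p,i}\|_2^2\Big)^{1/2}\le2\varepsilon l^2+\frac5{l^2}+2\varepsilon\le\frac9{l^2}.
\end{align*}
Now, Proposition \ref{proposition:pinning} provides elements $f_m=f_m^{(l)}$ such that $\Psi(x)=\sum_mf_mxf_m^*$ satisfies
\begin{align*}
|\langle\theta(x)-\Psi(x),y\rangle|\le\frac1l+\frac{36\sqrt l}{l^2}\le\frac{37}l\qquad(x\in\{v_1,\dots,v_l\},\ y\in Y).
\end{align*}
Since $\|\theta(x)-\Psi(x)\|_2\le2$, we may replace $y$ by $\theta(x)$ at the cost of an additional $2/l$. This is \eqref{eq:step2}.

\smallskip
\emph{Step 3: $\theta=\Ad a$ for some $a\in\U(A_\omega)$.} We first show that the $f_m^{(l)}$ do not escape to infinity in the Haar basis as $l\to\infty$. Choose $r\ge1$ with $\|v_r-\theta(v)\|_2\le\frac14$, and let $\Pi$ be the orthogonal projection onto the span of $1$ and the $\hat h_j$ with $j\in I_\omega$ and $j<r$. For $j\ge1$, the support of $h_j$ lies under $q$ or under $1-q$. Hence, $h_jvh_j=0$ and $\langle h_jv,v_rh_j\rangle=0$. Together with (c), this shows that every finite sum $f=\sum_{j\in I_\omega,\,j\ge r}\lambda_j\hat h_j$ satisfies
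\begin{align*}
|\langle fv,v_rf\rangle|\le\sum_{i\ne j}|\lambda_i||\lambda_j|2^{-i-j}\le\tfrac13\|f\|_2^2 .
\end{align*}
We apply this to $f=(1-\Pi)f_m^{(l)}$. With $\gamma_l=(\sum_m\|\Pi f_m^{(l)}\|_2^2)^{1/2}$, we obtain
\begin{align*}
\Big|\sum_m\big\langle f_m^{(l)}v,v_rf_m^{(l)}\big\rangle\Big|\le\frac13+2\gamma_l .
\end{align*}
By \eqref{eq:step2} for $x=v$ and by the choice of $r$, the left hand side is at least $\frac34-\frac{39}l$. Thus, $\liminf_l\gamma_l>0$.

Since $\Pi$ has finite rank, there are a basis vector $\xi$ and a constant $c>0$ such that $\sum_m|\langle f_m^{(l)},\xi\rangle|^2\ge c^2$ for infinitely many $l$. For these $l$, choose scalars $\mu_m$ with $\sum_m|\mu_m|^2=1$ such that $d_l=\sum_m\mu_mf_m^{(l)}$ satisfies $\langle d_l,\xi\rangle\ge c$. By the Cauchy--Schwarz inequality, $\|d_l\|\le1$ and, using \eqref{eq:step2},
\begin{align*}
\|d_lx-\theta(x)d_l\|_2^2\le\sum_m\big\|f_m^{(l)}x-\theta(x)f_m^{(l)}\big\|_2^2\le\frac{78}l\qquad(x\in\{v_1,\dots,v_l\}).
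\end{align*}
Let $d\in A_\omega$ be a weak limit point of the $d_l$. Then $d\ne0$, and $dx=\theta(x)d$ holds for all $x=v_i$ and hence for all $x\in M$. Consequently, $d^*d$ is central, $a=d/\|d\|$ is a unitary in $A_\omega$, and $\theta=\Ad a$.

\smallskip
\emph{Step 4: $A_\omega$ is maximal abelian.} Let $u$ be a unitary in $A_\omega'\cap M$. Then $\Ad u$ lies in $\mathcal G$ and preserves $A_\omega$. By Steps 1--3, $\Ad u=\Ad a$ for some $a\in\U(A_\omega)$. Since $M$ is a factor, $u$ is a scalar multiple of $a$.
\end{proof}

\begin{corollary}\label{corollary:main}
If $\Out(M)$ is $\sigma$-sparse, then $M$ contains continuum many super-singular masas, no two of which are conjugate by an automorphism. In particular, the theorem stated in the introduction holds.
\end{corollary}
\begin{proof}
By Remark \ref{remark:topology} (2), we can apply Theorem \ref{theorem:main} with $\mathcal G=\Aut(M)$. Under conditions (1), (2) and (3) of the introduction, $\Out(M)$ is $\sigma$-sparse by Proposition \ref{proposition:tensor}, Corollary \ref{corollary:regular} and Example \ref{example:compact}, respectively.
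\end{proof}

\end{document}
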